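\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxruled,vlined]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\SetKwProg{Procedure}{Procedure}{}{}
\SetArgSty{textnormal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ht}{\widetilde H}
\newcommand{\tl}{\operatorname{t}}
\newcommand{\hd}{\operatorname{h}}
\newcommand{\Split}{\operatorname{Split}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1:}}

\title{Fully Dynamic Spectral Sparsifiers of Optimal Size\\ for Directed Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a spectral sparsifier of a directed hypergraph with
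$O(n^2/\eps^2)$ hyperedges can be maintained under hyperedge insertions and
deletions. The amortized update time is $O(r^2(n/\eps)^\delta\log^3m)$ for any
constant $\delta>0$, where $n$ is the number of vertices, $r$ is the rank, and
$m$ bounds the number of hyperedges. We also prove a matching lower bound of
$\Omega(n^2/\eps^2)$ on the size. The previous bounds were
$O(n^2\eps^{-2}\log^5m)$ for dynamic algorithms, $O(n^2\eps^{-2}\log n)$ for
static ones, and $\Omega(n^2/\eps)$.

A second data structure maintains $O(n^2\eps^{-2}\log n)$ hyperedges in
$O(r^2\log^2m\,(\log\log m)^2)$ worst-case update time. Both data structures
work against an oblivious adversary.
\end{abstract}

\section{Introduction}

A sparsifier replaces a graph by a small reweighted subgraph with nearly the
same cuts~\cite{BK96} or, more strongly, nearly the same Laplacian quadratic
form~\cite{ST11}. For undirected graphs, random sampling needs
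$\Theta(n\log n/\eps^2)$ edges, and Batson, Spielman, and
Srivastava~\cite{BSS12} showed that a more careful choice removes the logarithm.

Soma and Yoshida~\cite{SY19} extended spectral sparsification to directed
hypergraphs. Oko, Sakaue, and Tanigawa~\cite{OST23} proved that
$O(n^2\eps^{-2}\log^3(n/\eps))$ hyperedges suffice and that $\Omega(n^2/\eps)$
are necessary. Forster, Goranci, and Momeni~\cite{FGM26} made this construction
fully dynamic, with size $O(n^2\eps^{-2}\log^7m)$ and amortized update time
$O(r^2\log^3m)$. Liu and Zhang~\cite{LZ26} then lowered the static size to
$O(n^2\eps^{-2}\log n)$ and the dynamic size to $O(n^2\eps^{-2}\log^5m)$.

In this paper we remove every logarithmic factor from the size, and we do so in
the fully dynamic setting.

\begin{theorem}\label{th:main}
Fix a constant $\delta>0$. Let $H$ be a directed hypergraph with $n$ vertices,
rank $r$, and at most $m$ hyperedges at any time. There is a fully dynamic data
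structure that, with high probability, maintains a $(1\pm\eps)$-spectral
hypersparsifier of $H$ of size $O(n^2/\eps^2)$ in
$O(r^2(n/\eps)^\delta\log^3m)$ amortized update time.
\end{theorem}

The hidden constants depend on $\delta$, but not on $r$, $m$, or the weights. We
know of no earlier polynomial-time construction of this size, even for a static
hypergraph. Our second result allows one factor of $\log n$ in the size. It
improves on \cite{FGM26,LZ26} in both size and update time, and its time bound
holds for every single update.

\begin{theorem}\label{th:fast}
In the setting of Theorem~\ref{th:main}, there is a fully dynamic data structure
that, with high probability, maintains a $(1\pm\eps)$-spectral hypersparsifier of
size $O(n^2\eps^{-2}\log n)$ in $O(r^2\log^2m\,(\log\log m)^2)$ worst-case update
time. Each update causes $O(\log m\,(\log\log m)^2)$ changes to the sparsifier.
\end{theorem}

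The size in Theorem~\ref{th:main} is optimal up to a constant factor whenever
$\eps\ge n^{-O(1)}$.

\begin{theorem}\label{th:lower}
Fix an integer $k\ge2$. For all large $n$ and $n^{-(k-1)/2}\le\eps\le1/2$, there
is an unweighted directed hypergraph with $n$ vertices and rank $k+1$ whose
$(1\pm\eps)$-spectral hypersparsifiers all have $\Omega(n^2/\eps^2)$ hyperedges.
\end{theorem}

As in \cite{OST23}, a sparsifier is required to be a reweighted sub-hypergraph.
The factor $r^2$ in the update time is also hard to avoid: replacing it by
$r^{2-\Omega(1)}$ in a combinatorial algorithm would give a truly subcubic
combinatorial algorithm for Boolean matrix multiplication
(Proposition~\ref{pr:bmm}).

Ideally, one data structure would have size $O(n^2/\eps^2)$ and update time
$r^2\operatorname{polylog}m$. We obtain each of these guarantees, but not both
together. We also leave open the case of an adaptive adversary.

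\subsection{Related Work}

\paragraph{Static Algorithms.}
Khanna, Putterman, and Sudan~\cite{KPS24} reduced directed hypergraphs to
undirected ones by passing to ordered pairs of vertices, and we use the same
pairs. For undirected hypergraphs, size $O(n\log n/\eps^2)$ is known for
cuts~\cite{CKN20} and for the spectral notion~\cite{LZ26}. Bao et
al.~\cite{BCCHZ26} obtained $O(n^2\log n/\eps^2)$ for arbitrary sums of
nonnegative submodular functions, which include directed hypergraph cuts.

\paragraph{Dynamic Algorithms.}
Abraham et al.~\cite{ADKKP16} maintain spectral sparsifiers of graphs by keeping
a certificate and halving the remaining edges, following Koutis and
Xu~\cite{KX16}. Undirected hypergraphs are treated in \cite{GM25,KLP25}. For
graphs, a $(1\pm\eps)$-approximation against an adaptive adversary was recently
obtained in \cite{PYZ26}. All of these sparsifiers have polylogarithmic overhead
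in size.

\paragraph{Discrepancy Methods.}
Reis and Rothvoss used partial colorings and convex geometry to obtain
linear-size sparsifiers for graphs~\cite{RR20} and for $\ell_1$
norms~\cite{RR26}. Our coloring is combinatorial. It is closer to the
local-lemma arguments of Bilu and Linial~\cite{BL06} and of Bansal, Svensson, and
Trevisan~\cite{BST19}, which count connected vertex sets and lose a logarithm of
the degree.

\subsection{Technical Overview}

Regard a hyperedge as the set of pairs $(u,v)$ with $u$ in its tail and $v$ in
its head. It suffices to preserve, for every set $S$ of pairs, the weight of the
hyperedges that meet $S$. Theorem~\ref{th:fast} brings us within a factor
$\log n$ of the target size. We close the gap by $O(\log\log n)$ rounds, each of
which deletes some hyperedges and doubles the weights of others. With $\lambda$
hyperedges per pair, a round must have error $O(1/\sqrt\lambda)$, whereas
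independent coins give $\sqrt{\log n/\lambda}$.

We first decompose the set of hyperedges meeting $S$ into \emph{tests}. A test
comes from a group $K$ of pairs whose hyperedges overlap heavily. It has a
\emph{cost} $\chi(K)$, and there are at most $n^2e^{t}$ groups of cost at most
$t$. Random signs pass all tests of cost above $\delta\log n$ with high
probability. The other tests are few and local, so we list them and stop
coloring the hyperedges of a test when it is about to fail. This freezing rule is
due to Beck~\cite{Bec91}. The decomposition is the main new ingredient of the
static algorithm.

Deletions raise a second difficulty. The natural repair is to restore the
original weights near the deleted hyperedges. But this changes the tests on the
boundary of the repaired region, some of which then fail, and the repair may
spread. We instead restore the weights \emph{gradually}, over about
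$\sqrt{\log n}$ layers. The result is an average of valid colorings plus a
remainder whose variance is smaller by a factor $\log n$, which pays for a plain
union bound. The layers do not depend on the coins and contain only $n^{o(1)}$
hyperedges per deletion, so we can afford to rebuild periodically.

Finally, the errors are charged to the coresets of \cite{OST23}. We keep this
charging valid by replacing deleted hyperedges with the heaviest available ones,
as in \cite{FGM26}.

\section{Preliminaries}

\paragraph*{Hypergraphs.}
A directed hypergraph $H=(V,E,w)$ has $n=|V|$ vertices and positive weights
$w_e$. Each hyperedge $e$ has a nonempty tail $\tl(e)\subseteq V$ and a nonempty
head $\hd(e)\subseteq V$, with $|\tl(e)\cup\hd(e)|\le r$. The energy of
$x\in\mathbb R^V$ is
\[
Q_H(x)=\sum_{e\in E}w_e\max_{u\in\tl(e),\,v\in\hd(e)}(x_u-x_v)_+^2 .
\]
For $0<\eps<1$, a reweighted sub-hypergraph $\Ht$ is a
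\emph{$(1\pm\eps)$-spectral hypersparsifier} of $H$ if
$|Q_{\Ht}(x)-Q_H(x)|\le\eps Q_H(x)$ for all $x$. The definition in \cite{FGM26}
exchanges $H$ and $\Ht$, which changes $\eps$ only by a constant factor.

\paragraph*{Coverage Functions.}
We call the $N=n^2$ members of $V\times V$ \emph{elements}, and we identify $e$
with the set $\tl(e)\times\hd(e)$ of at most $R=r^2$ elements. For a set $S$ of
elements, let $f_H(S)$ be the total weight of the hyperedges that meet $S$. We
call $\Ht$ an \emph{$\eps$-approximation} of $H$ if
$|f_{\Ht}(S)-f_H(S)|\le\eps f_H(S)$ for all $S$.

\begin{lemma}\label{lem:coverage}
An $\eps$-approximation of $H$ is a $(1\pm\eps)$-spectral hypersparsifier of $H$.
\end{lemma}
\begin{proof}
Let $S_t=\{(u,v):(x_u-x_v)_+^2>t\}$. Then $Q_H(x)=\int_0^\infty f_H(S_t)\,dt$,
and the same identity holds for $\Ht$.
\end{proof}

Our algorithms maintain approximations, and they apply to any family of sets of
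size at most $R$ over $N$ elements.

\paragraph*{Dynamic Model.}
The hypergraph starts empty, and the updates are fixed in advance. Arithmetic on
weights takes unit time. \emph{With high probability} means that, for a
prescribed constant $c$, the guarantee holds at any given time with probability
at least $1-n^{-c}$. Hidden constants may depend on $c$ and $\delta$. Our time
bounds hold for all outcomes of the coins.

The \emph{recourse} is the number of insertions and deletions in the output. A
change of weight counts as one of each, and deletions are reported first. We
often feed the output of one data structure to another that uses fresh coins.
Conditioned on the coins of the first, the second then receives a fixed sequence
of updates.

\paragraph*{Concentration Bounds.}
If $y_1,y_2,\dots\in[-1,1]$ are martingale differences and $v\ne0$ is a fixed
vector with Euclidean norm $\|v\|$, Azuma's inequality gives
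\begin{equation}\label{eq:azuma}
\Pr\big[\,|\ip yv|\ge t\|v\|\,\big]\le2e^{-t^2/2}.
\end{equation}
If $Y$ is a sum of independent variables in $[0,W]$ with mean $\mu$, and
$0<\eta\le1$, Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
\Pr\big[\,|Y-\mu|>\eta\mu/2+2Wt/\eta\,\big]\le2e^{-t}.
\end{equation}

\section{Dynamic Spectral Sparsification}

In this section we prove Theorem~\ref{th:main}, using Theorem~\ref{th:fast},
whose proof is in Appendix~\ref{sec:fast}. Let $\delta\le1$, and put
$\nu=N/\eps^2$ and $\Gamma=\lceil\ln\nu\rceil$. We assume that $\nu$ exceeds a
large constant, since otherwise Theorem~\ref{th:fast} already suffices. The main
step is the following lemma.

\begin{lemma}\label{lem:round}
Let $100\nu\le M\le\nu^2$, and let $H$ have at most $M$ hyperedges at all times.
There is a fully dynamic data structure whose output always has at most $0.9M$
hyperedges and, at any given time, is an $O(\sqrt{N/M})$-approximation of $H$
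with probability at least $1-\nu^{-c}$. Its amortized recourse is
$\Gamma^{O(\sqrt\Gamma)}$, and its amortized update time is
$(R+\nu^\delta)\Gamma^{O(\sqrt\Gamma)}$.
\end{lemma}

Throughout, $\lambda=\lfloor M/(100N)\rfloor$ and
$J=\lfloor\log_2\lambda\rfloor+1$.

\subsection{The Static Algorithm}\label{sec:static}

We first treat a single weight class. Let $F$ be a set of hyperedges with weights
$w_e\in(1/2,1]$. We consider only elements that occur in $F$. Each such element
$a$ has a \emph{price} $p_a\ge1$, which says how much error may be charged to it.
We will choose $z\in\{-1,0,1\}^F$ and give $e$ the weight $w_e(1+z_e)$.

\paragraph*{Lists and Shares.}
Process the elements in a fixed order. Element $a$ forms a list
$L(a)=(e_1,e_2,\dots)$ of the hyperedges that contain $a$ and are not yet full,
and it gives $e_i$ the \emph{share} $\sigma(a,e_i)=(p_a+i/\lambda)^{-3}$. A
hyperedge is \emph{full} once its shares add up to at least $1$. Hence
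\begin{equation}\label{eq:shares}
\sum_e\sigma(a,e)\le\frac{\lambda}{2p_a^2}
\qquad\text{and}\qquad
\sum_a\sigma(a,e)\le2 .
\end{equation}
At most $\frac\lambda2\sum_ap_a^{-2}$ hyperedges become full, and they will get
$z_e=0$. Every other hyperedge is in the list of each of its elements. Writing
$L(S)=\bigcup_{a\in S}L(a)$ and $y_e=w_ez_e$, the error on a set $S$ is therefore
$\ip y{\one_{L(S)}}$.

If $p_a\le\Gamma$, the first $3\lambda\Gamma$ entries of $L(a)$ form the
\emph{front} of $a$. Otherwise $a$ has no front. An element is \emph{low} if
$p_a\le\Gamma$ and $|L(a)|\le3\lambda\Gamma$, and \emph{high} otherwise. A set is
low if all its elements are. Shares in a front are at least $(4\Gamma)^{-3}$, so
each hyperedge lies in at most $\Delta=128\Gamma^3$ fronts.

\paragraph*{Costs.}
Let $D\subseteq F$, which will later be the set of deleted hyperedges. Put
$L_D(X)=L(X)\setminus D$ and
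\[
q_D(X)=\sum_{a\in X}\min\{p_a,\Gamma\}+\frac{|L_D(X)|}{\lambda},
\qquad
\omega_b(X)=\frac1{4\nu}+\frac1{2\lambda}\sum_{e\in L(b)\cap L_D(X)}\sigma(b,e).
\]
The function $\omega_b$ is monotone, and it is at most $1/2$ by
\eqref{eq:shares}. If at least $o$ of the first $\ell$ entries of $L(b)$ lie in
$L_D(X)$, then
\begin{equation}\label{eq:pointer}
\omega_b(X)\ge\frac{o}{2\lambda}\,(p_b+\ell/\lambda)^{-3}.
\end{equation}
The \emph{cost} of an ordering $b_1,\dots,b_k$ of a nonempty set $K$ is
\[
2q_D(K)+\sum_{i=2}^k\ln\frac1{\omega_{b_i}(\{b_1,\dots,b_{i-1}\})},
\]
and $\chi_D(K)$ is the least cost of an ordering of $K$. We omit the subscript
when $D=\emptyset$. The next lemma says that cheap sets are rare. Its proof uses
the threshold process familiar from influence maximization~\cite{KKT03}.

\begin{lemma}\label{lem:count}
For every $D$, we have $\sum_Ke^{-\chi_D(K)}\le N$ and
$\sum_{K\text{ low}}e^{-\chi_D(K)}\le\sum_ap_a^{-2}$.
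\end{lemma}
\begin{proof}
Draw independent uniform numbers $\xi_b\in[0,1]$. Start from $X=\{a\}$, and add
an element $b$ to $X$ whenever $\xi_b\le\omega_b(X)$. By monotonicity, the final
set does not depend on the order of the additions.

Let $K$ have a cheapest ordering $b_1,\dots,b_k$ with $b_1=a$. The final set is
$K$ if $\xi_{b_i}\le\omega_{b_i}(\{b_1,\dots,b_{i-1}\})$ for all $i\ge2$ and
$\xi_b>\omega_b(K)$ for all $b\notin K$. By \eqref{eq:shares},
$\sum_b\omega_b(K)\le1/4+|L_D(K)|/\lambda$. Since $1-t\ge e^{-2t}$ on $[0,1/2]$,
the final set is $K$ with probability at least
$\exp(-\chi_D(K)+2\min\{p_a,\Gamma\}-1/2)$. These probabilities sum to at most
$1$ over all such $K$. So the sets whose cheapest ordering starts at $a$
contribute at most $\exp(1/2-2\min\{p_a,\Gamma\})$. This is at most $1$, and it
is at most $p_a^{-2}$ if $a$ is low. Sum over $a$.
\end{proof}

\paragraph*{Tests.}
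We now split a low set into cheap parts that overlap little. The proof cuts a
weighted version of the maximum-adjacency ordering of Nagamochi and
Ibaraki~\cite{NI92}.

\begin{lemma}\label{lem:split}
For every nonempty low set $K$ and $0<\tau\le\lambda$, there is a partition
$\Split(K,\tau)$ of $K$ with the following properties, where $I$ ranges over its
parts and $v=\sum_I\one_{L(I)}-\one_{L(K)}$.
\begin{enumerate}
\item $\|v\|_1\le\tau|K|$ and $\|v\|^2\le2\tau|K|$. If $\tau<1$, then $v=0$.
\item $\sum_I\chi(I)=O\big((1+\ln(\lambda/\tau))\,q(K)\big)$.
\end{enumerate}
It can be computed deterministically in time
$\lambda\cdot\operatorname{poly}(|K|,\Gamma)$.
\end{lemma}
\begin{proof}
Let $\rho_b=(p_b+|L(b)|/\lambda)^{-3}\le1$. This is at most every share given by
$b$, so $\sum_{b:\,e\in L(b)}\rho_b\le2$ for every $e$. Order $K$ greedily,
breaking ties in a fixed way: $b_i$ maximizes
$|L(b)\cap L(\{b_1,\dots,b_{i-1}\})|/\rho_b$ among the remaining elements $b$,
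and $u_i$ is this maximum. For $t\in[\tau/2,\tau]$, start a new part at each
$b_i$ with $u_i\le t$. At most $|K|$ partitions arise in this way. We choose one
that minimizes the total cost of the induced orderings of its parts.

\step{Overlap} Fix $t$. Let $C_b$ be the set of hyperedges of $L(b)$ that lie in
$L(I)$ for a part $I$ before that of $b$. Element $b$ was a candidate when its
part was started, so $|C_b|\le t\rho_b$. In particular, $C_b$ is empty if
$\tau<1$. We have $0\le v(e)\le|\{b:e\in C_b\}|$, which gives the bound on
$\|v\|_1$. By Cauchy--Schwarz,
\[
\|v\|^2\le\sum_e\Big(\sum_{b:\,e\in C_b}\rho_b\Big)
\Big(\sum_{b:\,e\in C_b}\frac1{\rho_b}\Big)
\le2\sum_b\frac{|C_b|}{\rho_b}\le2\tau|K| .
\]

\step{Cost} Let $X_b$ be the set of predecessors of $b$ within its part. Put
$o_b=|L(b)\cap L(X_b)|$ and $g_b=|L(b)|-o_b$, so that
$\sum_{b\in I}g_b=|L(I)|$. If $b=b_i$ does not start a part, then
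$o_b\ge\rho_bu_i-|C_b|\ge\rho_b(u_i-t)>0$. At least $\min\{o_b,\lambda\}$ of the
first $g_b+\lambda$ entries of $L(b)$ lie in $L(X_b)$. Moreover, if $o_b<\lambda$
then $1/\rho_b\le(p_b+1+g_b/\lambda)^3$. With $\ln^+=\max\{\ln,0\}$,
inequality~\eqref{eq:pointer} gives
\[
\ln\frac1{\omega_b(X_b)}
\le\ln2+6\ln\Big(p_b+1+\frac{g_b}\lambda\Big)+\ln^+\frac\lambda{u_i-t}
\le7\Big(p_b+\frac{g_b}\lambda\Big)+\ln^+\frac\lambda{u_i-t}.
\]
Count the last term as $0$ when $u_i\le t$. Its average over $t\in[\tau/2,\tau]$
is at most $\frac2\tau\int_0^{\tau/2}\ln(\lambda/s)\,ds=1+\ln(2\lambda/\tau)$. So
for some $t$ the total cost is at most
$9\sum_Iq(I)+(1+\ln(2\lambda/\tau))|K|$. Finally, $|K|\le q(K)$ and
$\sum_Iq(I)=q(K)+\|v\|_1/\lambda\le2q(K)$.
\end{proof}

A \emph{test} is a pair $(K,j)$, where $K$ is a nonempty low set and
$0\le j\le J$. Its vector is
\[
v_{K,0}=\one_{L(K)},\qquad
v_{K,j}=\sum_{I\in\Split(K,\,\lambda2^{1-j})}\one_{L(I)}-\one_{L(K)}\quad(j\ge1),
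\]
and its \emph{limit} is $A\|v_{K,j}\|\sqrt{\chi(K)+j}$, for a large constant
$A\ge2$. Tests with vector $0$ are ignored. A test $(K,j)$, or the set $K$, is
\emph{cheap} if $\chi(K)\le\delta\Gamma$.

\begin{lemma}\label{lem:tests}
If $|\ip y{v_{K,j}}|$ is at most twice the limit for every test, then
$|\ip y{\one_{L(S)}}|=O(\sqrt\lambda\,q(S))$ for every low set $S$.
\end{lemma}
\begin{proof}
Let $\mathcal P_J=\Split(S,\lambda2^{-J})$. For $j=J,\dots,1$, obtain
$\mathcal P_{j-1}$ by replacing each $K\in\mathcal P_j$ with the parts of
$\Split(K,\lambda2^{1-j})$. Since $\lambda2^{-J}<1$, telescoping gives
\[
\one_{L(S)}=\sum_{K\in\mathcal P_0}v_{K,0}
-\sum_{j=1}^J\sum_{K\in\mathcal P_j}v_{K,j}.
\]
By the $\ell_1$ bound of Lemma~\ref{lem:split},
$\sum_{K\in\mathcal P_j}q(K)\le q(S)+|S|\sum_{i\ge j}2^{-i}\le3q(S)$. The other
bounds of that lemma give $\|v_{K,j}\|^2\le4\lambda2^{-j}q(K)$ and
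$\sum_{K\in\mathcal P_j}(\chi(K)+j)=O((j+1)q(S))$. By Cauchy--Schwarz, the limits
at level $j$ sum to $O(\sqrt{(j+1)2^{-j}\lambda}\,q(S))$. The sum over $j$
converges.
\end{proof}

\begin{algorithm}[t]
Compute the lists, the shares, and all cheap tests; set $z\gets0$\;
\ForEach{hyperedge $e$ that is not full}{
  \If{$e$ is not in the support of a closed test}{
    Choose $z_e\in\{-1,1\}$ uniformly at random\;
    Close every cheap test for which $|\ip y{v_{K,j}}|$ has reached the limit\;
  }
}
\Return{$z$}
\caption{Color$(F,p)$}\label{alg:color}
\end{algorithm}

The guarantees of the coloring procedure, Algorithm~\ref{alg:color}, are as
follows.

\begin{lemma}\label{lem:color}
Algorithm~\ref{alg:color} runs in time
$O(|F|R)+\lambda\nu^\delta\Gamma^{O(1)}\sum_ap_a^{-2}$. The vector $y$ satisfies
\eqref{eq:azuma}, and the expected number of zeros in $z$ is at most
$2\lambda\sum_ap_a^{-2}$. With probability at least $1-\nu^{-c}$, every low set
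$S$ satisfies $|\ip y{\one_{L(S)}}|=O(\sqrt\lambda\,q(S))$.
\end{lemma}
\begin{proof}
The $y_e$ are martingale differences, so \eqref{eq:azuma} applies. Thus a test
ends at or above its limit with probability at most $2e^{-A^2(\chi(K)+j)/2}$.

\step{Approximation guarantee} The value of a closed test never changes again, so
a cheap test exceeds its limit by at most $\|v_{K,j}\|_\infty$, which is less
than the limit. By Lemma~\ref{lem:count}, some other test reaches its limit with
probability at most $3Ne^{-(A^2/2-1)\delta\Gamma}$. This is at most $\nu^{-c}$
for large $A$. Now apply Lemma~\ref{lem:tests}.

\step{Number of zeros} The support of a test has at most
$|L(K)|\le\lambda\chi(K)/2$ hyperedges. The expected total support of the closed
tests is therefore at most
\[
\sum_{K\text{ low}}\sum_{j\ge0}\lambda\chi(K)e^{-2(\chi(K)+j)}
\le\frac32\lambda\sum_{K\text{ low}}e^{-\chi(K)}\le\frac32\lambda\sum_ap_a^{-2}.
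\]
The full hyperedges add at most $\frac\lambda2\sum_ap_a^{-2}$.

\step{Running time} By Lemma~\ref{lem:count}, there are
$O(\nu^\delta\sum_ap_a^{-2})$ cheap sets $K$. Each has $|K|\le\Gamma$ and
$|L(K)|\le\lambda\Gamma$. In a cheapest ordering of $K$, every prefix is cheap.
Also, the list of each $b_i$ with $i\ge2$ meets the list of a predecessor, since
otherwise its term would be $\ln(4\nu)>\delta\Gamma$. We can thus generate the
cheap sets and their costs by dynamic programming, in order of size. To extend a
cheap set $K$, we scan $L(K)$ and the at most $\Delta$ low elements that list
each of its hyperedges. This, the $J=O(\Gamma)$ splits, and the bookkeeping
during the coloring take time $\lambda\Gamma^{O(1)}$ per cheap set.
\end{proof}

\subsection{The Dynamic Algorithm}

We first handle deletions within one weight class, and then combine the classes.

\subsubsection{Decremental Coloring}\label{sec:decremental}

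We keep the notation of Section~\ref{sec:static} and never recompute $z$ or the
lists. Let $D\subseteq B_0\subseteq F$ be sets that do not depend on the coins.
The hyperedges of $D$ have been deleted, and the other hyperedges of $B_0$ must
have their original weights. Let $T=\lceil\sqrt\Gamma\rceil$. For $s=1,\dots,T$,
define the increasing sets
\[
U_s=\{a\text{ low}:|L(a)\cap B_{s-1}|\ge\lambda/\Gamma\},
\qquad B_s=B_{s-1}\cup L(U_s).
\]
Let $\phi_e$ be the fraction of the indices $s\in\{1,\dots,T\}$ with
$e\notin B_s$. We give each surviving hyperedge the weight
$w_e(1+z_e\phi_e)\ge0$. The error on $S$ becomes $\ip{y\phi}{\one_{L(S)}}$, where
products of vectors are taken coordinatewise.

Call an element \emph{hit} if at least $\lambda/2$ hyperedges of its front lie in
$D$. Let $p_a^*=\Gamma$ if $a$ is hit or $p_a>\Gamma$, and let $p^*_a=p_a$
otherwise. Put $q^*(S)=\sum_{a\in S}p_a^*+|L_D(S)|/\lambda$. Deleted hyperedges
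are not counted in $|L_D(S)|$, and this will let us charge the error to the
current hypergraph.

\begin{lemma}\label{lem:decremental}
We have $|B_T|\le\Gamma^{O(\sqrt\Gamma)}|B_0|$. As $B_0$ grows, $\phi$ can be
maintained in total time $\Gamma^{O(\sqrt\Gamma)}|B_0|$. For fixed $D$ and $B_0$,
with probability at least $1-\nu^{-c}$, every set $S$ satisfies
\[
|\ip{y\phi}{\one_{L(S)}}|=O(\sqrt\lambda\,q^*(S)).
\]
\end{lemma}
\begin{proof}
\step{Size and update time} Each hyperedge is listed by at most $\Delta$ low
elements, so $|U_s|\le\Delta\Gamma|B_{s-1}|/\lambda$ and
$|B_s|\le(1+3\Delta\Gamma^2)|B_{s-1}|$. To maintain these sets, we store the
counters $|L(a)\cap B_{s-1}|$ for low $a$. A hyperedge entering a layer changes
at most $\Delta$ of them.

\smallskip
For the error bound, we may remove $U_1$ from $S$, since $\phi$ vanishes on
$L(U_1)$. Let $X$ and $Y$ be the sets of high and of low elements that remain.
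Every $b\in Y$ has $|L(b)\cap D|<\lambda/\Gamma$, so $q(Y)\le2q^*(S)$. With
$G=L_D(X)$, the error is
\[
\ip{y\phi}{\one_{L(Y)}}+\ip{y\phi}{\one_{G\setminus L(Y)}}.
\]

\step{Low elements} Since $L(U_s)\subseteq B_s$,
\[
\phi\one_{L(Y)}=\frac1T\sum_{s=1}^T\one_{L(Y\setminus U_s)}-d_Y,
\qquad\text{where}\qquad
d_Y=\frac1T\sum_{s=1}^T\one_{L(Y\setminus U_s)\cap B_s}.
\]
By Lemma~\ref{lem:color}, the first term contributes $O(\sqrt\lambda\,q(Y))$.

Suppose that $e$ is counted in $d_Y$ for two indices $s<s'$. Then
$e\in L(a)\cap B_{s'-1}$ for some $a\in Y\setminus U_{s'}$. If $s(a)$ is the
largest index with $a\notin U_{s(a)}$, then $e\in L(a)\cap B_{s(a)-1}$, and this
set has fewer than $\lambda/\Gamma$ members. So at most $\lambda|Y|/\Gamma$
coordinates of $d_Y$ exceed $1/T$, and
\[
\|d_Y\|^2\le\lambda|Y|/\Gamma+|L(Y)|/T^2\le\lambda q(Y)/\Gamma .
\]
There are at most $e^{\Gamma k}$ sets $Y$ of size $k$. By \eqref{eq:azuma} and a
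union bound, all $Y$ satisfy
$|\ip y{d_Y}|=O(\|d_Y\|\sqrt{\Gamma|Y|})=O(\sqrt\lambda\,q(Y))$.

\step{High elements} Assume $X\ne\emptyset$. For $0\le i\le J$, let
$Y_i=\{b\in Y:|L(b)\cap G|\ge\lambda2^{-i}\}$ and $Z_i=X\cup Y_i$. The set $Y_J$
contains every $b\in Y$ whose list meets $G$. Hence
\[
\one_{G\setminus L(Y)}=\psi_0-\sum_{i=1}^J\psi_i,
\qquad
\psi_0=\one_{G\setminus L(Y_0)},
\qquad
\psi_i=\one_{(G\cap L(Y_i))\setminus L(Y_{i-1})}.
\]
We have $\|\psi_0\|^2\le|G|$ and $\|\psi_i\|^2\le2\lambda2^{-i}|Y|$, so
$\|\psi_i\|^2\le2\lambda2^{-i}q^*(S)$ for all $i$. The vector $\psi_i$ is
determined by $i$ and $Z_i$, because $X$ is the high part of $Z_i$. By
\eqref{eq:azuma}, Lemma~\ref{lem:count}, and a union bound over the pairs
$(Z_i,i)$, we may therefore assume that
\[
|\ip y{\phi\psi_i}|=O\Big(\|\psi_i\|\sqrt{\chi_D(Z_i)+i+\Gamma}\Big)
\qquad\text{for all $S$ and $i$}.
\]
It remains to show that $\chi_D(Z_i)+\Gamma=O((i+1)q^*(S))$, since the sum over
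$i$ is then $O(\sqrt\lambda\,q^*(S))$.

Any $b\in X$ either has $p_b^*=\Gamma$ or has at least $2\lambda\Gamma$ surviving
entries in its list. Thus $\Gamma\le q^*(S)$. Order $Z_i$ with $X$ first. For
each $b$, let $X_b$ be the set of its predecessors, and let
$g_b=|L_D(\{b\})\setminus L_D(X_b)|$. Then $\sum_bg_b=|L_D(Z_i)|$. We bound
$\ln(1/\omega_b(X_b))$ in three cases.
\begin{itemize}
\item If $b\in X$, and $p_b^*=\Gamma$ or $g_b\ge\lambda\Gamma$, then it is at
most $\ln(4\nu)\le2(p_b^*+g_b/\lambda)$.
\item Any other $b\in X$ is not hit and has a front of length
$3\lambda\Gamma\ge g_b+2\lambda$. At least $\lambda$ of its first $g_b+2\lambda$
entries lie in $L_D(X_b)$. By \eqref{eq:pointer}, the term is
$O(p_b+g_b/\lambda)$.
\item If $b\in Y_i$, then at most $g_b+\lambda$ of its entries lie outside
$L_D(X_b)$, and at least $\lambda2^{-i}$ lie in $G\subseteq L_D(X_b)$. So at
least $\lambda2^{-i}$ of its first $g_b+2\lambda$ entries lie in $L_D(X_b)$. By
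\eqref{eq:pointer}, the term is $O(i+p_b+g_b/\lambda)$.
\end{itemize}
Summing over $b$ and using $q_D(Z_i)\le q^*(S)$ gives the required bound.

\step{High probability claim} We used Lemma~\ref{lem:color} and two union bounds
over vectors that do not depend on the coins. With large enough constants, each
of the three fails with probability at most $\nu^{-c}/3$.
\end{proof}

\subsubsection{Fully Dynamic Spectral Sparsifier}

The data structure of Lemma~\ref{lem:round} works in phases
(Algorithm~\ref{alg:round}). At the start of a phase, each element $a$ in turn
takes the $\lambda$ heaviest hyperedges that contain it and are not yet taken, or
all of them if there are fewer. Call this set $O_a$. The union of these sets is
the $\lambda$-coreset of \cite{OST23}, and its hyperedges keep their weights.

The other hyperedges form classes $F_k=\{e:2^{k-1}<w_e\le2^k\}$. If $a$ occurs in
$F_k$, then $|O_a|=\lambda$, and the least weight $\theta_a$ in $O_a$ exceeds
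$2^{k-1}$. The price of $a$ in this class is
$p_{a,k}=2+\log_2(\theta_a/2^k)\ge1$. Summing over the classes in which $a$
occurs,
\begin{equation}\label{eq:prices}
\sum_kp_{a,k}^{-2}\le2
\qquad\text{and}\qquad
\sum_k2^kp_{a,k}=O(\theta_a).
\end{equation}
We apply Sections~\ref{sec:static} and~\ref{sec:decremental} to each class, with
its weights divided by $2^k$.

A hyperedge of a class is \emph{live} if it is not in the set $B_0$ of that
class. Each element has a \emph{reserve}, which starts empty. Element $a$
\emph{watches} the hyperedges in $O_a$, in its reserve, and in its fronts in all
classes. The deletion of such a hyperedge is a \emph{loss} for $a$.

\begin{algorithm}[t]
\Procedure{StartPhase}{
  Compute the sets $O_a$, the classes, and the prices\;
  Run Algorithm~\ref{alg:color} on every class; repeat this, at most $O(\Gamma)$
  times, until at most $0.8M$ hyperedges have positive weight\;
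  Let all reserves and all sets $D$ and $B_0$ be empty\;
}
\Procedure{Add($e$)}{
  Put $e$ in the output with weight $w_e$\;
}
\Procedure{Delete($e$)}{
  Remove $e$ from the output; if $e$ is in a class, add it to $D$ and $B_0$\;
  \ForEach{element $a$ that watches $e$}{
    Add the $\Gamma$ heaviest live hyperedges containing $a$ (all of them, if
    fewer) to the reserve of $a$ and to the sets $B_0$ of their classes\;
  }
  Update $\phi$ and the weights $w_{e'}(1+z_{e'}\phi_{e'})$ of the affected
  hyperedges $e'$\;
}
\caption{Fully-Dynamic-Reduce$(H,M)$}\label{alg:round}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
A hyperedge is watched by at most $\Delta+1$ elements, so an update adds
$\Gamma^{O(1)}$ hyperedges to the sets $B_0$. By Lemma~\ref{lem:decremental},
there is a $\beta=\Gamma^{O(\sqrt\Gamma)}$ such that the first $t$ updates of a
phase cause at most $\beta t$ changes to the output. A phase lasts
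$\lfloor M/(10\beta)\rfloor$ updates. This number is positive because
$\beta=\nu^{o(1)}$.

\step{Size} By Lemma~\ref{lem:color} and \eqref{eq:prices}, one coloring of all
classes leaves at most $\lambda N+4\lambda N+M/2\le0.55M$ hyperedges of positive
weight in expectation. By Markov's inequality, it is accepted with probability at
least $0.3$. If all attempts are rejected, we output the empty hypergraph during
this phase and count that as a failure. In either case, the size stays at most
$0.8M+0.1M$.

\step{Approximation guarantee} Fix a time and a set $S$, and let $H$ be the
current hypergraph. Let $S_k$ consist of the elements of $S$ that lie in a live
hyperedge of $F_k$. The other elements of $S$ do not affect the error in $F_k$,
since $\phi$ vanishes on $B_0$. Apply Lemma~\ref{lem:decremental} to each $S_k$.
Every hyperedge counted in $L_D(S_k)$ is present in $H$, meets $S$, and has
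weight above $2^{k-1}$. Hence
\begin{equation}\label{eq:total}
|f_{\Ht}(S)-f_H(S)|
=O\Big(\frac1{\sqrt\lambda}\Big)
\Big(f_H(S)+\sum_{a\in S}\ \lambda\!\!\sum_{k:\,a\in S_k}\!\!2^kp^*_{a,k}\Big).
\end{equation}
Let $W_a$ be the weight of the surviving hyperedges in $O_a$ and in the reserve
of $a$. These sets are disjoint for different $a$, so
$\sum_{a\in S}W_a\le f_H(S)$. It suffices to show that the term of $a$ in
\eqref{eq:total} is $O(W_a)$. We may assume that $a$ lies in a live hyperedge.
\begin{itemize}
\item Suppose that $a$ has had fewer than $\lambda/2$ losses. Then it is not hit
in any class, so $p^*_{a,k}\le p_{a,k}$. Its term is $O(\lambda\theta_a)$ by
\eqref{eq:prices}, while $W_a\ge\lambda\theta_a/2$.
\item Suppose that $a$ has had $\ell\ge\lambda/2$ losses, and let its heaviest
live hyperedge be in $F_{k_0}$. Since $p^*_{a,k}\le\Gamma$, its term is at most
$2^{k_0+1}\lambda\Gamma$. Each loss added $\Gamma$ hyperedges of weight above
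$2^{k_0-1}$ to its reserve, and at most $\ell$ of all these have been deleted. So
$W_a\ge(\Gamma-1)\ell\,2^{k_0-1}=\Omega(2^{k_0}\lambda\Gamma)$.
\end{itemize}
The relative error is therefore $O(1/\sqrt\lambda)=O(\sqrt{N/M})$.

\step{Update time} Sort the hyperedges by weight once per phase. Each element can
then find its heaviest live hyperedges by advancing a pointer, in $O(MR)$ total
time. By Lemma~\ref{lem:color} and \eqref{eq:prices}, starting a phase takes time
$M(R+\nu^\delta)\Gamma^{O(1)}$, and it causes at most $2M$ changes to the output.
We charge these costs to the $\Omega(M/\beta)$ updates of the previous phase. The
first phase starts from the empty hypergraph and needs no such work. The layers
take $\Gamma^{O(\sqrt\Gamma)}$ amortized time by Lemma~\ref{lem:decremental}.

\step{High probability claim} The phases, lists, reserves, and sets $D$ and $B_0$
depend only on the updates. So Lemma~\ref{lem:decremental} applies to every class
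and every attempt. Increase its constant $c$ and take a union bound over the at
most $\nu^2$ classes, the $O(\Gamma)$ attempts, and the event that all attempts
are rejected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Run the data structure of Theorem~\ref{th:fast} with accuracy $\eps/3$.
Appendix~\ref{sec:fast} shows that, with high probability, its output is an
$(\eps/3)$-approximation with at most $M_0=O(\nu\log n)$ hyperedges. If the
output exceeds this size, we hold the surplus in a waiting list and release one
hyperedge whenever a deletion makes room. This at most doubles the recourse, and
it has no effect at times when the size bound holds.

Let $M_i=0.9^iM_0$, and let $C$ be a large constant. For each $i\ge0$ with
$M_i>C\nu$, pass the current output through Lemma~\ref{lem:round} with $M=M_i$.
There are $O(\log\Gamma)$ rounds, and the last output has at most
$C\nu=O(n^2/\eps^2)$ hyperedges. The errors $O(\sqrt{N/M_i})$ form a geometric
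series with sum $O(\eps/\sqrt C)$. For large $C$, the result is thus an
$\eps$-approximation with high probability, and Lemma~\ref{lem:coverage} applies.

The recourse bounds of the rounds multiply to
$\exp(O(\sqrt\Gamma\log^2\Gamma))=\nu^{o(1)}$. The amortized update time is
therefore $(r^2+\nu^\delta)\,\nu^{o(1)}\log^3m$. Since $\nu=(n/\eps)^2$,
replacing $\delta$ by $\delta/3$ completes the proof.
\end{proof}

\begin{thebibliography}{BCCHZ26}
\small
\bibitem[ADKKP16]{ADKKP16} I.~Abraham, D.~Durfee, I.~Koutis, S.~Krinninger, and
R.~Peng. On fully dynamic graph sparsifiers. FOCS, 2016.
\bibitem[BCCHZ26]{BCCHZ26} Z.~Bao, D.~Cai, X.~Chen, Y.~He, and C.~Zhang. Nearly
optimal submodular sparsification, with and without cardinality constraints.
arXiv:2606.20777, 2026.
\bibitem[Bec91]{Bec91} J.~Beck. An algorithmic approach to the Lov\'asz local
lemma I. Random Structures \& Algorithms, 1991.
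\bibitem[BK96]{BK96} A.~Bencz\'ur and D.~Karger. Approximating $s$-$t$ minimum
cuts in $\tilde O(n^2)$ time. STOC, 1996.
\bibitem[BL06]{BL06} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal
spectral gap. Combinatorica, 2006.
\bibitem[BSS12]{BSS12} J.~Batson, D.~Spielman, and N.~Srivastava. Twice-Ramanujan
sparsifiers. SIAM J. Comput., 2012.
\bibitem[BST19]{BST19} N.~Bansal, O.~Svensson, and L.~Trevisan. New notions and
constructions of sparsification for graphs and hypergraphs. FOCS, 2019.
\bibitem[CKN20]{CKN20} Y.~Chen, S.~Khanna, and A.~Nagda. Near-linear size
hypergraph cut sparsifiers. FOCS, 2020.
\bibitem[FGM26]{FGM26} S.~Forster, G.~Goranci, and A.~Momeni. Fully dynamic
spectral sparsification for directed hypergraphs. STACS, 2026. arXiv:2512.21671.
\bibitem[GM25]{GM25} G.~Goranci and A.~Momeni. Fully dynamic spectral
sparsification of hypergraphs. Preprint, 2025.
\bibitem[KKT03]{KKT03} D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the
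spread of influence through a social network. KDD, 2003.
\bibitem[KLP25]{KLP25} S.~Khanna, H.~Li, and A.~Putterman. Near-optimal linear
sketches and fully-dynamic algorithms for hypergraph spectral sparsification.
STOC, 2025.
\bibitem[KPS24]{KPS24} S.~Khanna, A.~Putterman, and M.~Sudan. Almost-tight bounds
on preserving cuts in classes of submodular hypergraphs. ICALP, 2024.
\bibitem[KX16]{KX16} I.~Koutis and S.~C.~Xu. Simple parallel and distributed
algorithms for spectral graph sparsification. ACM Trans. Parallel Comput., 2016.
\bibitem[LZ26]{LZ26} C.~Liu and Y.~Zhang. Rank-independent spectral hypergraph
sparsification via global-dictionary chaining. arXiv:2607.09074, 2026.
\bibitem[NI92]{NI92} H.~Nagamochi and T.~Ibaraki. Computing edge-connectivity in
multigraphs and capacitated graphs. SIAM J. Discrete Math., 1992.
\bibitem[OD14]{OD14} R.~O'Donnell. Analysis of Boolean Functions. Cambridge
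University Press, 2014.
\bibitem[OST23]{OST23} K.~Oko, S.~Sakaue, and S.~Tanigawa. Nearly tight spectral
sparsification of directed hypergraphs. ICALP, 2023.
\bibitem[PYZ26]{PYZ26} M.~Probst Gutenberg, Y.-C.~Yeh, and G.~Z\"ocklein.
Adaptive sparsifier revisited: $(1\pm\epsilon)$-approximate, fast, and simple.
arXiv:2612.15095, 2026.
\bibitem[RR20]{RR20} V.~Reis and T.~Rothvoss. Linear size sparsifier and the
geometry of the operator norm ball. SODA, 2020.
\bibitem[RR26]{RR26} V.~Reis and T.~Rothvoss. Linear-size $\ell_1$ sparsifiers.
arXiv:2606.28147, 2026.
\bibitem[ST11]{ST11} D.~Spielman and S.-H.~Teng. Spectral sparsification of
graphs. SIAM J. Comput., 2011.
\bibitem[SY19]{SY19} T.~Soma and Y.~Yoshida. Spectral sparsification of
hypergraphs. SODA, 2019.
\end{thebibliography}

\appendix

\section{Spectral Sparsification with Worst-Case Update Time}\label{sec:fast}

This section proves Theorem~\ref{th:fast}. We maintain coresets of several sizes,
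derive sampling probabilities from them, and repeat the construction
$O(\log^*m)$ times. We assume $m\ge N$, since otherwise $H$ itself is small
enough. Ties between weights are broken by insertion time.

\subsection{Fully Dynamic Coresets}

The first lemma maintains a variant of the coreset of \cite{OST23}. Deletions are
handled as in \cite{FGM26}, and insertions by a sweep that runs in the
background.

\begin{lemma}\label{lem:coreset}
For every integer $\kappa\ge1$, one can deterministically maintain a set
$C\subseteq E$ of size at most $9\kappa N$ and disjoint sets $O_a\subseteq C$ of
hyperedges containing $a$, with the following property. If $e\in E\setminus C$
and $a\in e$, then $O_a$ consists of $\kappa$ hyperedges heavier than $e$. An
update takes $O(R\log m)$ worst-case time and changes the membership in $C$ of at
most five hyperedges.
\end{lemma}
\begin{proof}
The set $C$ consists of the sets $O_a$, each of size at most $\kappa$, and two
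pools $P$ and $P'$. An inserted hyperedge goes to $P'$. When a member of $O_a$ is
deleted, we replace it by the heaviest hyperedge of $E\setminus C$ that contains
$a$, if there is one. Every update is followed by three \emph{steps}.

If $P$ is empty, a step exchanges $P$ and $P'$, which starts a new \emph{sweep}.
Otherwise it removes the heaviest hyperedge $e$ from $P$. If some $a\in e$ has
$|O_a|<\kappa$ or has a member of $O_a$ lighter than $e$, then $e$ joins one such
$O_a$. If this makes $|O_a|>\kappa$, its lightest member moves to $P$. If there
is no such $a$, then $e$ leaves $C$. Each of these operations preserves the
stated property and takes $O(R\log m)$ time with search trees.

Within a sweep, $|P|$ never grows, and the hyperedges removed from $P$ become
strictly lighter, so they are distinct. Each of them was in $P$ or in some $O_a$
when the sweep started, or entered some $O_a$ because of a deletion. If the sweep
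starts with $|P|=s_0$ and has seen $s$ updates, then $3(s-1)\le s_0+\kappa N+s$.
Thus $|P'|\le s\le(s_0+\kappa N+3)/2$. By induction over the sweeps, both pools
have size at most $\kappa N+3$.
\end{proof}

\subsection{Sampling}

The next lemma is an importance-sampling bound in the style of
\cite{BK96,CKN20}. For coverage functions it has a short direct proof.

\begin{lemma}\label{lem:sample}
Let $b_a\ge0$ satisfy $\sum_{a\in S}b_a\le f_H(S)$ for all $S$. Let
$0<\eta,\gamma<1$, and let $k\ge16\eta^{-2}\ln(8N^2/\gamma)$. Keep each hyperedge
$e$ independently with probability $\pi_e$ and weight $w_e/\pi_e$, where either
$\pi_e=1$ or $\pi_eb_a\ge kw_e$ for all $a\in e$. The result is an
$\eta$-approximation of $H$ with probability at least $1-\gamma$.
\end{lemma}
\begin{proof}
Let $E_j$ be the set of hyperedges with $\pi_e<1$ and
$\min_{a\in e}b_a\in[2^j,2^{j+1})$. At most $N$ of these sets are nonempty. A
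hyperedge of $E_j$ has $w_e/\pi_e\le2^{j+1}/k$ and is contained in
$V_j=\{a:b_a\ge2^j\}$. Let $g=\ln(8N^2/\gamma)$. For each such $j$ and each
nonempty $X\subseteq V_j$, apply \eqref{eq:bernstein} with $t=g|X|$ to the
sampled weight of the hyperedges of $E_j$ that meet $X$. The total failure
probability is at most $2N((1+e^{-g})^N-1)\le\gamma$. Taking $X=S\cap V_j$ and
summing over $j$, the error on $S$ is at most
\[
\frac\eta2f_H(S)+\frac{4g}{\eta k}\sum_j2^j|S\cap V_j|
\le\frac\eta2f_H(S)+\frac{8g}{\eta k}\sum_{a\in S}b_a\le\eta f_H(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fast}]
Let $\gamma=n^{-c}$ and $k_*=\lceil16\eps^{-2}\ln(8N^2/\gamma)\rceil$.

\step{One round} Suppose that the input has at most $uk_*N$ hyperedges. Put
$\Lambda=\lceil\log_2u\rceil$ and $k=\Lambda^3k_*$. For each $0\le\ell<\Lambda$,
run Lemma~\ref{lem:coreset} on the whole input with $\kappa=2^{\ell+1}\Lambda k$.
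Call the resulting sets $C^\ell$ and $O_a^\ell$. Let $\ell(e)$ be the least
$\ell$ with $e\in C^\ell$, or $\Lambda$ if there is none, and let
$\pi_e=2^{-\ell(e)}$. Each hyperedge draws a uniform number in $[0,1]$ when it is
inserted. It belongs to the output, with weight $w_e/\pi_e$, whenever this number
is at most $\pi_e$. The values $\pi_e$ do not depend on these numbers. An update
takes $O(\Lambda R\log m)$ time and has recourse at most $10\Lambda$.

Let $b_a=\Lambda^{-1}\sum_\ell w(O_a^\ell)$. For each $\ell$ the sets $O_a^\ell$
are disjoint, so $\sum_{a\in S}b_a\le f_H(S)$. If $\ell(e)\ge1$, then
$e\notin C^{\ell(e)-1}$, and hence $b_a\ge2^{\ell(e)}kw_e$ for all $a\in e$. By
Lemma~\ref{lem:sample}, the output is an $(\eps/\Lambda)$-approximation with
probability at least $1-\gamma/\Lambda$. Its expected size is at most
\[
\sum_{\ell<\Lambda}2^{-\ell}\cdot9\cdot2^{\ell+1}\Lambda kN+2^{-\Lambda}uk_*N
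\le19\Lambda^5k_*N .
\]
By \eqref{eq:bernstein}, the size exceeds $40\Lambda^5k_*N$ with probability at
most $\gamma/\Lambda$.

\step{Size and approximation guarantee} Start with $u_1=m/(k_*N)$. Feed the
output of round $i$ to round $i+1$, with $u_{i+1}=40\Lambda_i^5$, and stop when
$u_i$ is below a large constant. The final size is
$O(k_*N)=O(n^2\eps^{-2}\log n)$. Since $\Lambda_{i+1}=O(\log\Lambda_i)$, a large
enough constant ensures $10\Lambda_{i+1}^2\le\Lambda_i$ and
$\sum_i1/\Lambda_i\le1/4$. With probability at least $1-\gamma$, all rounds
succeed and the final output is an $\eps$-approximation.
Lemma~\ref{lem:coverage} then applies.

\step{Update time} By downward induction,
$\prod_{h>i}10\Lambda_h\le\Lambda_i$. The recourse is thus at most
$\prod_i10\Lambda_i=O(\log m\,(\log\log m)^2)$. The work of the rounds grows
geometrically, so the update time is $O(R\log m)$ times this product.
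\end{proof}

Taking $\gamma=m^{-c}$ instead gives failure probability $m^{-c}$ and size
$O(n^2\eps^{-2}\log m)$.

\section{Lower Bounds}

We use one standard fact. If $P$ is a multilinear polynomial of degree $d$ in
independent uniform signs, then $\mathbb EP^4\le9^d(\mathbb EP^2)^2$ (Bonami's
lemma, see \cite[Chapter~9]{OD14}). By H\"older's inequality, it follows that
$\mathbb E|P|\ge3^{-d}(\mathbb EP^2)^{1/2}$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Take disjoint vertex sets $A_1,\dots,A_k,Z$ of size $s=\lfloor n/(k+1)\rfloor$,
and let $t=s^{k-1}$. For every $z\in Z$ and
$(a_1,\dots,a_k)\in A_1\times\dots\times A_k$, create a hyperedge of weight $1$
with tail $\{a_1,\dots,a_k\}$ and head $\{z\}$.

Fix a sparsifier and a vertex $z\in Z$. Let $W$ be the array of sparsifier
weights of the hyperedges with head $\{z\}$, and define
\[
P(\alpha)=\sum_{a_1,\dots,a_k}(W_{a_1\dots a_k}-1)\,
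\alpha_{a_1}\cdots\alpha_{a_k}.
\]
For a $0/1$ vector $\alpha$, set $x_z=0$, set $x=1$ on $Z\setminus\{z\}$, and set
$x_a=1-\alpha_a$ on $\bigcup_iA_i$. Only hyperedges with head $\{z\}$ have
energy, and the error of the sparsifier is $P(\one)-P(\alpha)$. Its absolute
value is at most $\eps st$. The case $\alpha=0$ gives $|P(\one)|\le\eps st$, so
$|P(\alpha)|\le2\eps st$ for all $0/1$ vectors. By multilinearity,
$|P(\alpha)|\le2^{k+1}\eps st$ for all sign vectors.

Let $W_a$ be the slice of $W$ with $a_1=a$. Choose random signs on
$A_2,\dots,A_k$, and then the signs on $A_1$ that maximize $P$. The fact above
gives $\sum_{a\in A_1}\|W_a-\one\|\le6^k\eps st$.

Now let $x$ be the indicator vector of $\{a\}\cup(Z\setminus\{z\})$. This shows
that the entries of $W_a$ sum to at least $t/2$. If $d_a$ of them are nonzero,
then $\|W_a-\one\|\ge t/(2\sqrt{d_a})-\sqrt t$. By convexity, the average
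$\bar d$ of the $d_a$ satisfies
$1/(2\sqrt{\bar d})\le6^k\eps+t^{-1/2}=O(\eps)$. So $\Omega(s/\eps^2)$ hyperedges
with head $\{z\}$ are kept. Sum over $z\in Z$.
\end{proof}

We conclude with the dependence of the update time on the rank.

\begin{proposition}\label{pr:bmm}
Let $0<\gamma<1$. Suppose that a data structure maintains, with high probability,
a $(1\pm1/2)$-spectral hypersparsifier of size $O(n^{3-\gamma})$ under
insertions, in $r^{2-\gamma}\operatorname{polylog}m$ amortized update time. Then
a combinatorial reduction multiplies two $s\times s$ Boolean matrices, with high
probability, in time $s^{3-\gamma/3}\operatorname{polylog}s$.
\end{proposition}
\begin{proof}
Let the matrices be $X$ and $Y$, and pad them so that $s=b^3$. Split the rows of
$X$ and the columns of $Y$ into blocks of size $b$. For a row block $I$ and a
column block $I'$, take the disjoint union of $I$ and $I'$ as the vertex set. For
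each $i\le s$, insert a hyperedge with tail $\{u\in I:X_{ui}=1\}$ and head
$\{v\in I':Y_{iv}=1\}$, unless one of these sets is empty.

The indicator vector of $\{u\}\cup(I'\setminus\{v\})$ has positive energy exactly
when some hyperedge contains the element $(u,v)$. In the input, this happens
exactly when $(XY)_{uv}=1$, so the same is true in the sparsifier. The insertions
take time $b^3\cdot b^{2-\gamma}\operatorname{polylog}s$, and listing the
elements of the sparsifier's hyperedges takes time $O(b^{3-\gamma}\cdot b^2)$.
There are $b^4$ pairs of blocks, so the total time is
$b^{9-\gamma}\operatorname{polylog}s$.
\end{proof}

\end{document}
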